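# One-dimensional Bloch–Torrey operators with empty spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex Airy operator $-d^2/dx^2+ix$ on the line has compact resolvent and no eigenvalue. We determine all operators $-d^2/dx^2+iV+W$ with this property, where $V$ is monotone and unbounded on each half-line and $W$ is bounded, under a mild growth condition. The spectrum is empty exactly when the potential extends meromorphically to a half-plane, with trivial monodromy and suitable bounds. It follows that the complex Airy operator is the only example with a monotone imaginary potential. It also follows that every non-constant bounded real perturbation creates eigenvalues, whatever the gradient. Non-monotone imaginary potentials with empty spectrum do exist, and we classify them by locus equations of Calogero–Moser type.

## 1 Introduction

In diffusion NMR, the transverse magnetization obeys the Bloch–Torrey equation. In one dimension and in suitable units it reads $\partial_tu+\mathcal Au=0$, with
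$$\mathcal A=-\frac{d^2}{dx^2}+q(x)\quad\text{in }L^2(\mathbb R).$$
Here $\operatorname{Im}q$ is the profile of the magnetic field and $\operatorname{Re}q$ is a relaxation rate. The same operator governs shear flows and the normal state of a superconductor carrying a current [Al]. The eigenvalues give the decay rates of the signal, so the first question is whether there are any.

For a constant gradient, $q=ix$, there are none, although the resolvent is compact. Grebenkov, Helffer and Henry [GHH] showed that one semi-permeable barrier produces infinitely many eigenvalues, with a complete system of generalized eigenfunctions. This suggests that an empty spectrum is exceptional, and raises the problem of finding all the exceptions.

The known existence results need additional structure. Theorems of Keldysh–Lidskii type [GK] require the numerical range to lie in a sector adapted to the Schatten exponent of the resolvent. They do not apply to a sign-changing field of at most quadratic growth. Almog and Helffer [AH] combine such theorems with analytic dilation, and polynomial potentials are covered by [Si]. Even for homogeneous sign-changing potentials, Arnaiz, Bony and Michel [ABM] leave non-emptiness open in general. In periodic media the spectrum has been computed in [MMG] and shown to be non-empty in an asymptotic regime in [GHM]. In the other direction, a complex translation shows that $ix+W$ has empty spectrum when $W$ is bounded and holomorphic in the lower half-plane $\mathbb C_-$. This is an analogue of Gasymov's potentials [Ga].

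We solve the problem under the following assumption, which involves no smoothness.

**(H)** *We have $q=iV+W$. The function $V$ is real, locally bounded and monotone on each of $\mathbb R_\pm$, and $|V(x)|\to\infty$ as $|x|\to\infty$. The function $W$ is complex and bounded, and $\int_{\{|V|\le r\}}|W|\,dx$ grows at most polynomially in $r$.*

The last condition holds for every bounded $W$ if $|V(x)|\ge|x|^\epsilon$ for large $|x|$. If $W$ is integrable, $V$ may grow arbitrarily slowly. The operator $\mathcal A$ is taken on its maximal domain.

A *monodromy-free extension* of $q$ is a meromorphic function on $\mathbb C_-$, still denoted by $q$, with two properties. First, it is bounded near each real point and has boundary values $q$ almost everywhere. Second, for every $\lambda$, all solutions of
$$-\psi''+q\psi=\lambda\psi \tag{1.1}$$
are meromorphic in $\mathbb C_-$. By Fuchs's theorem and a criterion of Duistermaat and Grünbaum [DG, Proposition 3.3], the second property means that at each pole $z_j$ there is an integer $\ell_j\ge1$ with
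$$q(z)=\frac{\ell_j(\ell_j+1)}{(z-z_j)^2}+\sum_{n\ge0}c_{j,n}(z-z_j)^n,\qquad c_{j,1}=c_{j,3}=\dots=c_{j,2\ell_j-1}=0. \tag{1.2}$$

Section 2 collects estimates on Weyl solutions. Section 3 shows that a finite spectrum forces $V$ to be almost linear. In Section 4 we deduce that the two Weyl solutions are almost proportional near the positive axis. Section 5 turns this into a meromorphic extension of $q$, and Section 6 controls this extension far from the real axis. The theorems are proved in Sections 7 and 8. Three appendices state the classical facts that we use.

Our main results are the following, where $\langle z\rangle=(1+|z|^2)^{1/2}$.

**Theorem 1.1.** *Assume (H).*

*(a) Suppose that the spectrum of $\mathcal A$ is finite or empty. Then, after replacing $q(x)$ by $q(-x)$ if necessary, $q$ has a monodromy-free extension, and there is $a>0$ such that*
$$|V(x+h)-V(x)-ah|\le C\log(2+|h|),\qquad x,h\in\mathbb R. \tag{1.3}$$

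*(b) The spectrum of $\mathcal A$ is empty if and only if $q(x)$ or $q(-x)$ has a monodromy-free extension with the following two properties.*

*(i) For some $\epsilon,Y>0$ and some $x_n\in[n,n+1]$, $n\in\mathbb Z$, we have $|q(z)|\le C\langle z\rangle$ at all $z\in\mathbb C_-$ with $\operatorname{Im}z>-\epsilon$, or $\operatorname{Im}z<-Y$, or $\operatorname{Re}z\in\{x_n\}$.*

*(ii) $\inf_x\operatorname{Re}q(x-iy)\to+\infty$ as $y\to+\infty$.*

**Theorem 1.2.**

*(a) Let $U:\mathbb R\to\mathbb R$ be any monotone function. Then $-d^2/dx^2+iU$ has empty spectrum if and only if $U$ is affine and non-constant.*

*(b) Let $W$ be real and bounded, and let $g\in\mathbb R\setminus\{0\}$. Then $-d^2/dx^2+igx+W$ has empty spectrum if and only if $W$ is constant almost everywhere.*

*(c) Let $q=iU$ satisfy (H), with $U$ real. Then the spectrum is empty if and only if $U(x)$ or $U(-x)$ equals, almost everywhere,*
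$$ax+b+4\sum_jm_j\operatorname{Im}\frac1{(x-z_j)^2},\qquad a>0,\quad b\in\mathbb R,\quad m_j=\frac{\ell_j(\ell_j+1)}2, \tag{1.4}$$
*with data of the following kind. The $\ell_j$ are bounded positive integers. The $z_j$ are distinct points (possibly none) of a strip $-C\le\operatorname{Im}z\le-1/C$, boundedly many per unit length. At each $z_j$, (1.2) holds for the function*
$$iaz+2\sum_jm_j\big((z-z_j)^{-2}-(z-\bar z_j)^{-2}\big).$$

For instance, the operator
$$-\frac{d^2}{dx^2}+i\Big(\frac x2-\frac{8x}{(1+x^2)^2}\Big) \tag{1.5}$$
has empty spectrum. On the other hand, in cases (b) and (c), Theorem 1.1(a) and the reflection principle give infinitely many eigenvalues whenever $q$ is not real analytic.

A finite non-empty spectrum can occur under (H), see Remark 8.2. We do not classify that case, and we do not study completeness.

## 2 Reminder on Weyl solutions

After moving a bounded, compactly supported function from $iV$ to $W$, we may assume that on each half-line $V$ has a constant sign $\epsilon_\pm$ and $|V|$ is nondecreasing in $|x|$. Fix $M\ge1$ with $|W|\le M$.

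Since $\operatorname{Re}q\ge-M$, equation (1.1) is in the limit point case and $\mathcal A+M$ is maximal accretive [EE]. A Dirichlet condition at $0$ changes the resolvent by rank one. It yields two operators which are sectorial after a rotation and have compactly embedded form domains. Hence $\mathcal A$ has compact resolvent.

For each $\lambda$ there is, up to a factor, one nonzero solution $\psi_\pm$ that is square integrable at $\pm\infty$. It can be chosen locally holomorphic in $\lambda$, and
$$-\overline{\psi_+(x)}\,\psi_+'(x)=\int_x^\infty\big(|\psi_+'|^2+(q-\lambda)|\psi_+|^2\big), \tag{2.1}$$
with a similar formula for $\psi_-$. The spectrum is the zero set of $\mathcal W=\psi_+\psi_-'-\psi_+'\psi_-$.

Let $\Gamma_\pm$ be the graph of $V$ over $\mathbb R_\pm$, with jumps filled by vertical segments. It starts at $(0,0)$ and is oriented outwards. At $(x,v)\in\Gamma_\pm$ put
$$\kappa=\sqrt{iv-\lambda}\quad(\operatorname{Re}\kappa\ge0),\qquad m_\pm=\pm\psi_\pm'/\psi_\pm,$$
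$$D_\pm=\kappa\psi_\pm\mp\psi_\pm',\qquad N_\pm^2=|\kappa\psi_\pm|^2+|\psi_\pm'|^2,\qquad d\mathfrak e=\frac{|dv|}{|\kappa|^2}+\frac{|W|\,|dx|}{|\kappa|}.$$
We call the point *good* for $\lambda$ if $\operatorname{Re}\lambda<-M$ or $\epsilon_\pm(v-\operatorname{Im}\lambda)>M$. The other points form an initial arc $B_\pm(\lambda)$, which may be empty.

**Lemma 2.1.** *At good points, $|\kappa-m_\pm|\ge|\kappa|/3$ and $|D_\pm|\asymp N_\pm$. If $\operatorname{Re}\lambda<-M$, then $\operatorname{Re}m_\pm<0$. Along good arcs,*
$$d\log D_\pm=-\kappa|dx|+\omega_\pm,\qquad\omega_\pm=\frac{d\kappa-W|dx|}{\kappa-m_\pm},\qquad|\omega_\pm|\le3\,d\mathfrak e. \tag{2.2}$$
*Along any arc where $\kappa\ne0$,*
$$|d\log N_\pm|\le\operatorname{Re}\kappa\,|dx|+d\mathfrak e. \tag{2.3}$$

**Proof.** By symmetry consider $\psi_+$, with $\epsilon_+=1$. If $\operatorname{Re}\lambda<-M$, then (2.1) gives $\operatorname{Re}m_+<0$, while $|\arg\kappa|<\pi/4$. At the other good points (2.1) gives $\operatorname{Im}m_+<0$, while $\pi/8<\arg\kappa<\pi/2$. This proves the first assertions.

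Formula (2.2) follows from $\psi''=(\kappa^2+W)\psi$. The same equation gives
$$dN^2=2\operatorname{Re}\big[(\kappa^2+|\kappa|^2+W)\psi\bar\psi'\big]dx+|\psi|^2d|\kappa|^2.$$
Since $\big|\kappa^2+|\kappa|^2\big|=2|\kappa|\operatorname{Re}\kappa$, this proves (2.3). □

**Proposition 2.2.** *Let $s>0$ be a non-integer such that $\int_{\{|V|\le r\}}|W|\le Cr^{s+1/2}$ for $r\ge1$. Then $\psi_\pm$ can be chosen entire in $\lambda$, never trivial, and such that at the origin*
$$\Phi_\pm-2\int_{B_\pm(\lambda)}\operatorname{Re}\kappa\,|dx|-E_\pm\le\log N_\pm\le\Phi_\pm+E_\pm. \tag{2.4}$$
*Here $\Phi_\pm(\lambda)$ is the integral $\int_{\Gamma_\pm}\operatorname{Re}\kappa\,|dx|$, regularized by harmonic polynomials as in the proof, and*
$$E_\pm(\lambda)=C\langle\lambda\rangle^{s+1/2}\operatorname{dist}(\lambda,i\epsilon_\pm\mathbb R_+)^{-1/2}.$$

**Proof.** For $2^j\ge4M$ choose $\pi_j\in\Gamma_+$ with $|v|=2^j$. Let $S_j$ and $e_j$ be the integrals of $\kappa\,dx$ and of $\omega_+$ from $\pi_j$ to $\pi_{j+1}$. They are holomorphic in $|\lambda|<2^{j-1}$, where $|e_j|\le C2^{js}$.

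Let $T_j$ be the Taylor polynomial of $e_j$ of degree $\lfloor s\rfloor$. Choose polynomials $P_j$ so that the tails of $\sum(S_j-P_j)$ converge locally uniformly. Define $\Phi_+$ as $\sum\operatorname{Re}(S_j-P_j)$ plus the integral of $\operatorname{Re}\kappa\,dx$ up to the first $\pi_j$.

For $|\lambda|<2^{J-2}$, normalize $\psi_+$ by
$$\log D_+(\pi_J)=\sum_{j\ge J}(S_j-P_j-e_j+T_j)-\sum_{j<J}(P_j-T_j).$$
By (2.2), the result does not depend on $J$. Take $2^J\asymp\langle\lambda\rangle$. Cauchy's estimates give
$$\sum_{j\ge J}|e_j-T_j|+\sum_{j<J}|T_j|\le C\langle\lambda\rangle^s.$$
The integral of $d\mathfrak e$ up to $\pi_J$ is at most $E_+$. The upper bound now follows from (2.3). For the lower bound, use (2.2) on the good arc and (2.3) on $B_+(\lambda)$. The proof for $\psi_-$ is the same. □

For $\lambda=k^2$ and a solution $\psi$, put $u=ik\psi-\psi'$, $w=ik\psi+\psi'$ and $\rho=w/u$. Then
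$$\rho'=2ik\rho+\frac q{2ik}(1+\rho)^2. \tag{2.5}$$
We write $u_\pm$, $w_\pm$ and $\rho_\pm(x,k)$ when $\psi=\psi_\pm$.

**Lemma 2.3.** *We have $\rho_\pm(0,k)=O(k^{-2})$ as $k\to\infty$ in closed subsectors of $\pi/4<\mp\arg k<3\pi/4$. If $V$ is nondecreasing on $\mathbb R$, then $\rho_\pm(x,k)=O(k^{-2})$ for every $x$, in closed subsectors of $0<\mp\arg k<3\pi/4$. The constants depend only on the subsector, on $M$, and on a bound for $|q|$ on $[x-1,x+1]$.*

**Proof.** For large $k$, the argument of Lemma 2.1 applies on $[x,x+1]$, with $\kappa=ik+O(1/k)$. Hence $\rho_+$ is bounded there. Integrate (2.5) from $x+1$ to $x$, using $\operatorname{Re}(ik)\ge c|k|$. The case of $\rho_-$ is symmetric. □

## 3 Finite spectrum and the growth of the potential

**Proposition 3.1.** *If the spectrum is finite or empty, then $V$ is monotone on $\mathbb R$ and satisfies (1.3) for some $a\ne0$.*

In this section $\lambda=\sigma+iy$. Let $\nu$ be the image of Lebesgue measure under $V$, and let $n(r)=\nu([-r,r])$.

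By assumption $\mathcal W=\Pi e^h$, with $\Pi$ a monic polynomial and $h$ entire. Consider the continuous function
$$R=\Phi_++\Phi_--\operatorname{Re}h.$$
We have $\Delta\operatorname{Re}\kappa=\sigma_+^{-1/2}\delta(y-v)$. Moreover $|\mathcal W|\le N_+N_-|\lambda|^{-1/2}$ at the origin, and by Lemma 2.3 the two sides are comparable as $\lambda\to-\infty$. Thus (2.4) gives
$$\Delta R=\sigma_+^{-1/2}\otimes\nu,\qquad R\ge-C\langle\lambda\rangle^{s+1/2}|\sigma|^{-1/2},\qquad R(-r)\le Cr^s\quad(r\ge1). \tag{3.1}$$

### 3.1 Polynomial growth

**Lemma 3.2.** *The function $n(r)$ grows at most polynomially.*

**Proof.** For $\sigma<0$, apply Harnack's inequality in the disc of centre $-r$ and radius $r-|\sigma|/2$, with $r=C\langle\lambda\rangle^2/|\sigma|$. By (3.1) this gives $|R|\le C\langle\lambda\rangle^L|\sigma|^{-L}$ on $-4\le\sigma<0$, for some $L$.

Convolve $R$ and $\nu$ in $y$ with a nonnegative mollifier $\varrho\in C_0^\infty$, obtaining $R^\sharp\in C^1$ and $\nu^\sharp$. For $\sigma<0$ and every $j$ we have $\partial_\sigma^{2j}R^\sharp=(-1)^jR*\varrho^{(2j)}$. Taking $j$ large and integrating in $\sigma$, we see that $R^\sharp$ and $\partial_\sigma R^\sharp$ are polynomially bounded on $-3\le\sigma\le0$.

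Let $\chi(\sigma)$ be smooth, equal to $0$ for $\sigma\le-3$ and to $1$ for $\sigma\ge-2$. Put $P=\sigma_+^{-1/2}*(\chi R^\sharp)$, the convolution being in $\sigma$. Then $\Delta P-\pi\mathbf 1_{\sigma>0}\nu^\sharp$ is polynomially bounded. Choosing $X$ with $X''=\pi\nu^\sharp$, we can therefore write
$$X(y)-P(\sigma,y)-P(-\sigma,y)=H+H_1.$$
Here $H$ is harmonic and even in $\sigma$, while $H_1$ and $\nabla H_1$ are polynomially bounded. Setting $\sigma=0$, we see that it suffices to prove that $H$ is a polynomial.

The function $\partial_\sigma P+\mathbf 1_{\sigma>0}\partial_\sigma H$ is polynomially bounded and vanishes for $\sigma<-3$. Also $\sigma_+^{-1/2}*\partial_\sigma P=\pi\chi R^\sharp$. The lower bound in (3.1) therefore bounds $\int_0^\sigma(\sigma-t)^{-1/2}\partial_tH(t,y)\,dt$ from above. After an integration by parts, this bound reads
$$\frac{H(\lambda)-H(iy)}{\sqrt\sigma}+\frac12\int_0^\sigma\frac{H(\lambda)-H(\lambda-t)}{t^{3/2}}\,dt\le\frac{C\langle\lambda\rangle^{L'}}{\sqrt\sigma},\qquad\sigma>0. \tag{3.2}$$

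Write $H=\operatorname{Re}Z$, with $Z$ entire and $Z(-\bar\lambda)=\overline{Z(\lambda)}$. Suppose that $Z$ is transcendental. Take $\lambda_n,L_n,M_n$ as in Appendix C. By symmetry we may assume $\operatorname{Re}\lambda_n\ge0$.

Rotate $\lambda_n$ towards the positive axis by an angle between $2\pi/L_n$ and $4\pi/L_n$, so as to reach a point $\lambda_n'$ with $Z(\lambda_n')/M_n\to1$. Then $\operatorname{Re}\lambda_n'\ge l_n:=|\lambda_n|/L_n$. Along a subsequence,
$$Z(\lambda_n'-l_nt)/M_n\to e^{-\beta t}$$
locally uniformly in $t\in\mathbb C$, where $|\beta|=1$ and $\operatorname{Re}\beta\ge0$.

The horizontal segment from $\lambda_n'$ to the imaginary axis lies in $|\lambda|\le|\lambda_n|$. Hence $H(\lambda_n')-H\ge-o(M_n)$ on it. Multiply (3.2) at $\lambda_n'$ by $\sqrt{l_n}/M_n$. The right side tends to $0$, while the lower limit of the left side is at least
$$\frac12\int_0^1t^{-3/2}\big(1-\operatorname{Re}e^{-\beta t}\big)\,dt>0.$$
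This is a contradiction. □

### 3.2 Almost linear growth

The next proof uses Pólya peaks and the argument behind Marcinkiewicz's theorem on characteristic functions [Mc].

**Lemma 3.3.** *For every $\epsilon>0$, $n(r)=O(r^{1+\epsilon})$.*

**Proof.** Suppose that $n$ has order $p\in(1,\infty)$. Choose $1<p_1<p<p_2<p_1+1$ such that $s=p_2-1/2$ is not an integer. Since $W$ is bounded, (3.1) holds with this $s$.

Let $r_j\ge1$ maximize $n(r)/(r^{p_1}+r^{p_2}/j)$. Then $r_j\to\infty$, $n(r_j)\ge r_j^{p_1}$ for large $j$, and
$$n(tr_j)\le\max(t^{p_1},t^{p_2})\,n(r_j)\qquad(tr_j\ge1).$$
Put $R_j(\lambda)=R(r_j\lambda)/(n(r_j)\sqrt{r_j})$. These functions are subharmonic, their negative parts tend to $0$ in $L^1_{\rm loc}$, and $R_j(-1)\le o(1)$. By Jensen's formula, the mean of $R_j$ over $|\lambda+1|<t$ is at most $o(1)+Ct^{p_2+1}$.

A subsequence therefore converges in $L^1_{\rm loc}$ to a tempered subharmonic function $R_\infty\ge0$, with $\Delta R_\infty=\sigma_+^{-1/2}\otimes\nu_\infty$ and
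$$\nu_\infty([-1,1])\ge1,\qquad\nu_\infty((-t,t))\le t^{p_1}\quad(t\le1). \tag{3.3}$$
The form of its Riesz measure makes $R_\infty$ continuous. It vanishes at $-1$, hence on $\sigma\le0$ by the minimum principle.

Let $P=\sigma_+^{-1/2}*R_\infty\ge0$ and $X''=\pi\nu_\infty$. Then $H=X(y)-P(|\sigma|,y)$ is harmonic and tempered, hence a polynomial. It satisfies $H(\sigma,y)\le H(0,y)$.

Its top homogeneous part $c\operatorname{Re}(y+i\sigma)^d$, $c\ne0$, satisfies the same inequality. That is, $c\cos d\phi\le c\cos^d\phi$ for all $\phi$. For $d\ge3$ this fails at $\phi=2\pi/d$ or at $\phi=\pi/d$. So $d\le2$, and $\nu_\infty$ is a multiple of Lebesgue measure. This contradicts (3.3). □

### 3.3 End of the proof of Proposition 3.1

**From now on $s=0.55$**, and $P_j$ is the Taylor polynomial of $S_j$ of degree one. Lemma 3.3 allows these choices and gives $|\Phi_\pm|\le C\langle\lambda\rangle^{s+1}$. Averaging the lower bound in (3.1) over unit discs, we get $\operatorname{Re}h\le C\langle\lambda\rangle^{s+1}$. Hence $h$ is affine.

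For $\sigma<-M$ we have, at the origin,
$$\mathcal W=D_+D_-\,\frac{-m_+-m_-}{(\kappa-m_+)(\kappa-m_-)}.$$
We apply $\partial_\lambda^3\log$ to this identity at $\lambda=-r$, with $r\ge4M$.

The left side gives $O(r^{-3})$. So does the fraction, because each of its three factors has positive real part. By construction,
$$\partial_\lambda^3\log D_\pm=\int_{\Gamma_\pm}\partial_\lambda^3(\kappa|dx|-\omega_\pm).$$
The point $(x,v)$ is good throughout the disc $|\lambda+r|<(r+|v|)/4$. Cauchy's estimates for $\omega_\pm$ in this disc give
$$\Big|\int\frac{d\nu(v)}{(r+iv)^{5/2}}\Big|\le\frac C{r^3}+C\int\frac{d\nu(v)}{(r+|v|)^{7/2}}.$$
Replace $r$ by $r+t$ and integrate against $t^{-1/2}dt$ over $t>0$. With $\mathcal P(r)=\int r(r^2+v^2)^{-1}d\nu$, we obtain
$$\Big|\int\frac{d\nu(v)}{(r+iv)^2}\Big|\le\frac C{r^{5/2}}+\frac{C\,\mathcal P(r)}{r^2}. \tag{3.4}$$
The constant depends only on $M$ and $\deg\Pi$.

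The real part of the integral in (3.4) is $-\mathcal P'(r)$. By Gronwall's lemma, $\mathcal P$ has a finite limit $\pi c_0$ at infinity. If $c_0=0$, then $\mathcal P=O(r^{-3/2})$, which is impossible since $r\mathcal P(r)\to\infty$. So $c_0>0$.

Suppose that $\nu$ were carried by $[0,\infty)$ or by $(-\infty,0]$. Integrating the imaginary part in (3.4) with respect to $r$ would give $\int\langle v\rangle^{-1}d\nu<\infty$, and then $c_0=0$. Hence $V$ takes both signs, and so it is monotone on $\mathbb R$.

We can now move any point $(x_0,v_0)$ of the filled graph to the origin, by replacing $q$ with $q(\cdot+x_0)-iv_0$. We call this a *change of base point*. It preserves the constant in (3.4). Consider
$$F(\lambda)=\int\Big(\frac1{iv-\lambda}+\frac{iv}{1+v^2}\Big)d\nu(v).$$
By (3.4), $|F'|\le C\sigma^{-2}(1+\operatorname{Re}F)$ on $\sigma\le-4M$. On every horizontal line, $\operatorname{Re}F\to\pi c_0$ as $\sigma\to-\infty$. Hence $\operatorname{Re}F$ is bounded on this half-plane, and $F=F_\infty+O(1/|\sigma|)$ uniformly, with $\operatorname{Re}F_\infty=\pi c_0$.

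Since $\operatorname{Re}F/\pi$ is the Poisson integral of $\nu$, the masses of unit intervals are bounded. Consequently, for an interval $I$,
$$\pi\nu(I)=\int_I\operatorname{Re}F(-4M+iy)\,dy+O(\log(2+|I|)).$$
Integrate $F-F_\infty$ along the other three sides of the square built to the left of $-4M+iI$. This gives $\nu(I)=c_0|I|+O(\log(2+|I|))$, which implies (1.3) with $|a|=1/c_0$. □

## 4 Asymptotics of the Weyl solutions

In Sections 4–6 the spectrum is finite or empty. After a reflection and a dilation, $V$ is nondecreasing and $a=1$. **All constants are now independent of the base point.** Put
$$\Sigma_\pm=\{|k|>C_0,\ -0.74\pi<\pm\arg k<0.12\pi\},$$
with $C_0$ large.

**Proposition 4.1.** *We have*
$$\rho_\pm(0,k)=O(k^{-2})\ \text{ on }\Sigma_\pm,\qquad\rho_+(0,k)-\rho_-(0,k)=O(e^{-c|k|^3})\ \text{ on }\Sigma_+\cap\Sigma_-. \tag{4.1}$$
*If the spectrum is empty, the entire solutions $\psi_\pm$ can be normalized so that $\mathcal W=2$ and*
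$$\psi_\pm(0,k^2)=k^{-1/2}\exp\big(\tfrac23k^3+\beta_\pm(k)\big),\qquad\beta_\pm=O(|k|^{2s})\ \text{ on }\Sigma_\pm, \tag{4.2}$$
$$\beta_+(k)+\beta_-(-k)=O(k^{-2})\quad\text{if }k\in\Sigma_+\text{ and }-k\in\Sigma_-, \tag{4.3}$$
$$\log|\psi_+\psi_-|(0,\lambda)\le\tfrac43(\operatorname{Re}\lambda)_+^{3/2}+C\langle\lambda\rangle^{s+1/2}. \tag{4.4}$$

**Proof.** By (1.3), $x=v+O(\log(2+|v|))$ on $\Gamma_\pm$. Replace $|dx|$ by $|dv|$ in the definition of $\Phi_\pm$. An integration by parts shows that this changes $\Phi_\pm$ by $O(\langle\lambda\rangle^s)$ plus an affine function.

After multiplying $\psi_\pm$ by the exponential of an affine function, we may thus use the following explicit functions in (2.4):
$$\Phi_+(k^2)=\begin{cases}\frac23\operatorname{Re}k^3,&-3\pi/4\le\arg k\le0,\\[2pt]\frac23\operatorname{Re}k^3+2\int_0^{\operatorname{Im}k^2}\operatorname{Re}\kappa\,dv,&0\le\arg k\le\pi/4,\end{cases}\qquad\Phi_-(\lambda)=\Phi_+(\bar\lambda).$$
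Their sum is $\frac43(\operatorname{Re}\lambda)_+^{3/2}$. Then (4.4) follows from (2.4) and the sub-mean value inequality on unit discs.

On $B_\pm(\lambda)$ we have $|v|\le\pm\operatorname{Im}\lambda+M$. So (2.4) also gives, for large $k$,
$$\log N_\pm\ge\tfrac23\operatorname{Re}k^3-C|k|^{2s},\qquad-0.745\pi\le\pm\arg k\le\pi/8. \tag{4.5}$$
The matching upper bound holds when in addition $\pm\arg k\le0$.

With Lemma 2.3, this shows that $\log|\mathcal W|=O(|\lambda|^s)$ for large $\lambda$ in the sector $|\arg(-\lambda)|\le\pi/4$. Hence $h$ is constant. The zeros of $\Pi$ lie in $\operatorname{Re}\lambda\ge-M$, so $|\mathcal W|\le C\langle\lambda\rangle^{\deg\Pi}$. If the spectrum is empty, then $|\mathcal W|\asymp1$ and we can arrange $\mathcal W=2$.

Choose $0<x_1\le C$ with $V(x_1)>M$. For large $k$ with $-\pi/4\le\arg k\le0$, the point above $x_1$ is good, so $\rho_+(x_1,k)$ is bounded. By Appendix B, so is $\rho_+(0,k)$. Likewise $\rho_-(0,k)$ is bounded for $0\le\arg k\le\pi/4$.

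At the origin,
$$u_+w_--w_+u_-=2ik\mathcal W,\qquad|u_\pm|^2+|w_\pm|^2=2N_\pm^2.$$
By (4.5), the vectors $(u_\pm,w_\pm)$ are parallel up to an angle $O(e^{-c|k|^3})$ when $|\arg k|\le\pi/8$. So both $\rho_\pm$ are bounded in this sector, and their difference is $O(e^{-c|k|^3})$. By Lemma 2.3 they are $O(k^{-2})$ on its two sides. The Phragmén–Lindelöf principle gives the same bound inside, which proves (4.1).

In particular $|\psi_\pm(0,k^2)|\asymp N_\pm/|k|$, so $\beta_\pm$ is well defined and holomorphic. Its real part is at least $-C|k|^{2s}$, and is $O(|k|^{2s})$ on the imaginary axis. Harnack's inequality gives $\beta_\pm'=O(|k|^{2s-1})$ on $\Sigma_\pm$.

Multiplying $\psi_\pm$ by constants $e^{\pm i\theta}$, we obtain $\beta_+=O(|k|^{2s})$. Finally, $\mathcal W=2$ and (4.1) give $e^{\beta_+(k)+\beta_-(-k)}=1+O(k^{-2})$. With the appropriate branch of $\beta_-$, this proves (4.3) and the bound on $\beta_-$. □

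## 5 Meromorphic extension of the potential

Continuing a potential through its Marchenko kernel is a known device, see for example [Ry]. Here the analyticity of the kernel comes from (4.1).

**Proposition 5.1.** *The potential $q$ has a monodromy-free extension, and $q(z)-iV(\operatorname{Re}z)$ is bounded in a strip $-\epsilon<\operatorname{Im}z<0$. Moreover, for each $Y>0$:*

- *the sum of the $\ell_j$ over the poles in $[n,n+1]-i[0,Y]$ is bounded in $n$;*
- *there are $x_n\in[n,n+1]$ such that the segments $x_n-i(0,Y]$ stay at a fixed distance from the poles, and $q-iV(x_n)$ is uniformly bounded on them.*

**Proof.** *The Marchenko equation.* Consider the truncated potential $q\mathbf 1_{[-1,0]}$. Let $f$ be its solution equal to $e^{ikx}$ for $x\ge0$. For $-1\le x\le0$,
$$f(x,k)=e^{ikx}+\int_x^{-x}K(x,t)e^{ikt}dt,\qquad K(x,x)=\frac12\int_x^0q, \tag{5.1}$$
with $K$ continuous [Ma, Chapter 3]. This representation holds for complex potentials.

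Let $f_0$ be the solution equal to $e^{-ikx}$ for $x\le-1$, and let $\rho_0$ be its ratio $w/u$. Then
$$f_0(x,k)=\alpha(k)\big(f(x,-k)+\mathcal R(k)f(x,k)\big),\qquad\mathcal R(k)=\rho_0(0,k).$$
For large $k$ with $\operatorname{Im}k\ge0$, Appendix B shows that $\alpha-1$, $e^{ikx}f_0-1$ and $\rho_0$ are $O(1/k)$. By (2.5),
$$\mathcal R(k)=\frac1{2ik}\int_{-1}^0e^{-2ikx}q\,dx+O(k^{-2}).$$

Fix $k_0$ of large modulus with $\arg k_0=\pi/10$. By Plancherel's theorem, $\mathcal R$ is integrable on $k_0+\mathbb R$. Put
$$\mathcal F(t)=\frac1{2\pi}\int_{k_0+\mathbb R}\mathcal R(k)e^{ikt}dk.$$
This function is continuous and vanishes for $t\ge0$. Taking the Fourier transform of $f_0/\alpha-e^{-ikx}$ on the same line and using the Paley–Wiener theorem, we get
$$K(x,t)+\mathcal F(x+t)+\int_x^{-t}K(x,t')\mathcal F(t+t')\,dt'=0,\qquad x\le t\le-x. \tag{5.2}$$

*Continuation of $\mathcal F$.* Apply (4.1) at a base point above $-1$. This shifts $k$ by $O(1/k)$, and gives $\rho_-(-1,k)=O(k^{-2})$ for $0\le\arg k\le\pi/2$.

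Both $\rho_0$ and $\rho_-$ solve (2.5) on $[-1,0]$ and are bounded there. Subtracting the two equations gives
$$\mathcal R(k)-\rho_-(0,k)=O(|k|^{-2}e^{-2\operatorname{Im}k}).$$
For $-2<t<0$ we can thus rotate contours. Writing $\rho_\pm=\rho_\pm(0,k)$, we find
$$\begin{aligned}2\pi\mathcal F(t)={}&\int_{k_0-\infty}^{k_0}\mathcal R\,e^{ikt}dk+\int_{k_0}^{k_0+i\infty}(\mathcal R-\rho_-)e^{ikt}dk\\&+\int_{k_0}^{k_0+\infty}(\rho_--\rho_+)e^{ikt}dk+\int_{k_0}^{k_0-i\infty}\rho_+e^{ikt}dk.\end{aligned}$$
By (4.1), all four integrals converge absolutely for $-2\le\operatorname{Re}t\le0$ and $\operatorname{Im}t\le0$. So $\mathcal F$ extends continuously to this half-strip and is holomorphic inside. On bounded sets it is bounded uniformly in the base point.

*Continuation of $q$.* For $-1\le\operatorname{Re}z\le0$ and $\operatorname{Im}z\le0$, consider the following equation in $C([-1,1])$:
$$K_z(\xi)+\mathcal F(z-z\xi)-z\int_{-1}^{-\xi}K_z(\xi')\,\mathcal F(-z\xi-z\xi')\,d\xi'=0.$$
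For real $z$ this is (5.2), with $K_z(\xi)=K(z,-z\xi)$.

Let $\tau(z)$ be its Fredholm determinant. By Fredholm's formulas, $\tau$ and $\tau K_z$ are holomorphic in $z$, continuous up to the boundary, and uniformly bounded on bounded sets. Also $|\tau|\ge1/2$ for $|z|\le2\epsilon_1$, with a uniform $\epsilon_1>0$.

On the half-strip $-\epsilon_1<\operatorname{Re}z<0$ define
$$q(z)=-2\frac d{dz}K_z(-1),\qquad f(z,k)=e^{ikz}-z\int_{-1}^1K_z(\xi)e^{-ikz\xi}d\xi.$$
The boundary values of $K_z(-1)$ are Lipschitz by (5.1). Hence $q(z)$ is uniformly bounded near compact subsets of $(-\epsilon_1,0)$, and has boundary values $q(x)$.

The meromorphic function $f''-(q-k^2)f$ has zero boundary values on this interval in the sense of distributions. It therefore vanishes. So $f(z,\pm k)$, or $f$ and $\partial_kf$ if $k=0$, form a meromorphic basis of solutions.

As the base point varies, these half-strips cover $\mathbb C_-$. The extensions agree on overlaps because their boundary values do.

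Finally, the functions $\tau$ form a normal family with no zero limit. On a fixed compact subset of the open half-strip they thus have boundedly many zeros, and they are bounded below at a fixed distance from their zeros. At a pole $z_j$, one of $f(\cdot,\pm1)$ has a pole of order $\ell_j$, so $\tau$ vanishes there to order at least $\ell_j$. Taking base points above $\frac{\epsilon_1}8\mathbb Z$ gives the remaining assertions. □

## 6 Estimates of the potential as $\operatorname{Im}z\to-\infty$

**Proposition 6.1.** *If the spectrum is empty, then $q$ has no pole in some half-plane $\operatorname{Im}z<-Y$, and*
$$q(x-iy)=iV(x)+y+o(y)\qquad(y\to+\infty),$$
*uniformly in $x$.*

The proof is a scalar version of the steepest descent method of Deift and Zhou [DZ], with Airy functions as a local model.

We use the normalization of Proposition 4.1. Let $z=-iy$, with $y$ large, be a point that is not a pole. Put
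$$\gamma(\lambda)=\frac{\psi_+(0,\lambda)}{\psi_-(0,\lambda)},\qquad2\delta(\lambda)=\beta_+(\sqrt\lambda)-\beta_-(\sqrt\lambda).$$
Thus $\gamma=e^{2\delta}$ for $|\arg\lambda|<0.24\pi$ and $|\lambda|>C_0^2$.

### 6.1 Large values of $k$

**Lemma 6.2.** *For fixed $z$ and $\lambda=k^2\to\infty$,*
$$\psi_\pm(z,\lambda)\sim\psi_\pm(0,\lambda)e^{-ky}\qquad(-0.72\pi\le\pm\arg k\le0.06\pi),$$
$$(\psi_+-\gamma\psi_-)(z,\lambda)\sim\frac{ie^{ky}}{k\,\psi_-(0,\lambda)}\qquad(-0.06\pi\le\arg k\le0.36\pi).$$
*In the conjugate sector, $(\gamma^{-1}\psi_+-\psi_-)(z,\lambda)\sim ie^{ky}/(k\,\psi_+(0,\lambda))$.*

**Proof.** Let $S$ be the solution with $S(0)=0$ and $S'(0)=1$. Then $\psi_+-\gamma\psi_-=-2S/\psi_-(0)$. Apply Appendix B, with $-k$ in place of $k$, on an almost vertical broken line from $0$ to $z$ that avoids the poles. It gives $S(z)\sim e^{ky}/(2ik)$ for $|\arg k|\le0.36\pi$. This proves the last two assertions.

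Choose $x>0$ large and such that the segment $[x,z]$ avoids the poles. For $-0.72\pi\le\arg k\le-0.06\pi$, the function $|e^{-ikt}|$ increases from $x$ to $z$ and from $x$ to $0$. Lemma 2.3 and Appendix B give the first assertion for $\psi_+$ in this sector. The same argument applies to $\psi_-$ in the conjugate sector.

For $|\arg k|\le0.06\pi$, the two ratios $\psi_\pm(z)/\psi_\pm(0)$ are $O(e^{C_z|k|})$. Their difference is $-2S(z)/(\psi_+\psi_-)(0)=O(e^{-c|k|^3})$. The Phragmén–Lindelöf principle concludes the proof. □

### 6.2 A scalar problem

We now write $\lambda=y+p^2$. We take $k=p\sqrt{1+y/p^2}$ for $|p|\ge C\sqrt y$, and $k=\sqrt{y+p^2}$ for $|\arg p|\le0.36\pi$. Let
$$\Omega_0=\{|p|<\sqrt y/2\}\cup\{|\arg p^2|<0.2\pi\},\qquad\Omega_\pm=\Omega_0\cup\{\mp\operatorname{Im}p>0\}.$$

**Lemma 6.3.** *There are holomorphic functions $\eta_\pm$ on $\Omega_\pm$ such that*
$$\eta_+-\eta_-=2\delta(\lambda)\ \text{ on }\Omega_0,\qquad\eta_-(-p)=-\eta_+(p),\qquad|\eta_\pm|\le C(y+|p|^2)^s.$$
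*For $|p|\ge C\sqrt y$ and $-0.7\pi\le\pm\arg p\le0.05\pi$, the difference $\eta_\pm(p)-\beta_\pm(k)$ is $O(y^s)$ and tends to $0$ as $p\to\infty$.*

**Proof.** For $\mp\operatorname{Im}p>0$ put
$$\eta_\pm^0(p)=-\frac{y+p^2}{\pi i}\int_{\mathbb R}\frac{\delta(y+t^2)}{(y+t^2)(t-p)}\,dt.$$
The function $\delta(y+t^2)$ is holomorphic and $O((y+|t|^2)^s)$ for $|t|<0.8\sqrt y$ and for $|\arg t^2|<0.24\pi$. Deforming the path away from $p$, we see that $\eta_\pm^0$ extends to $\Omega_\pm$ and has the first three properties.

The functions $\eta_\pm^0(p)-\beta_\pm(k)$ agree near the positive axis. They define one holomorphic function $d=O(|p|^{2s})$ on $|p|\ge C\sqrt y$, $|\arg p|\le0.7\pi$. By (4.3), $d(p)+d(-p)=O(p^{-2})$ where both terms are defined.

Take a smooth angular cutoff $\chi$ supported in $|\arg p|\le0.6\pi$, with $\chi(p)+\chi(-p)=1$. Let $\tilde d$ be $\chi(p)d(p)-\chi(-p)d(-p)$, multiplied by a radial cutoff that passes from $0$ to $1$ on $C\sqrt y\le|p|\le2C\sqrt y$. Then $\tilde d$ is odd, and $\tilde d-d\to0$ at infinity.

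Moreover $\bar\partial\tilde d$ is $O(y^{s-1/2})$ on this annulus and $O(|p|^{-3})$ beyond it. Its Cauchy transform is therefore odd, is $O(y^s)$, and tends to $0$ at infinity. Subtracting this transform from $\tilde d$ leaves an odd entire function that is $O(|p|^{2s})$, hence of the form $\ell p$. Evaluation at $|p|=\sqrt y$ gives $\ell=O(y^{s-1/2})$. We take $\eta_\pm=\eta_\pm^0-\ell p$. □

Put $\Theta_\pm=\frac23p^3+\eta_\pm$. Since $\eta_++\eta_-$ is odd, Cauchy's estimates give, for $|p|<\sqrt y/2$,
$$\Theta_\pm=\pm\delta(\lambda)+\tfrac23p^3+bp+O(y^{s-3/2}|p|^3),\qquad b=O(y^{s-1/2}). \tag{6.1}$$

### 6.3 Four functions that almost agree

Let $r_0=y^{1/4}$. We cover the $p$-plane by the sets
$$O_*=\{|p|<2r_0\},\qquad O_0=\{|p|>r_0,\ |\arg(-p)|<0.36\pi\},$$
$$O_\pm=\{|p|>r_0,\ -0.7\pi<\pm\arg p<0.05\pi\}.$$
Writing $\psi_\pm$ for $\psi_\pm(z,\lambda)$, define on $O_\pm$ and $O_0$
$$\mu_\pm(p)=p^{1/2}e^{-\Theta_\pm(p)}\psi_\pm,$$
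$$\mu_0(-p)=-ip^{1/2}e^{\Theta_-(p)}(\psi_+-\gamma\psi_-)=-ip^{1/2}e^{\Theta_+(p)}(\gamma^{-1}\psi_+-\psi_-).$$
The first expression for $\mu_0$ is used for $\arg p>-0.05\pi$, and the second for $\arg p<0.05\pi$. They agree on the overlap. Since $\frac23p^3=\frac23k^3-yk+o(1)$, Lemmas 6.2 and 6.3 show that $\mu_\pm$ and $\mu_0$ tend to $1$ at infinity.

On $O_*$ we use the functions $A_\pm$ of Appendix A. Their Wronskian is nonzero, so there are unique holomorphic functions $G_1,G_2$ of $\lambda$ with
$$e^{\mp\delta}\psi_\pm=G_1A_\pm(p^2+b)+G_2A_\pm'(p^2+b).$$
Put $\mu_*(p)=G_1+pG_2$.

The four functions are holomorphic and bounded on their domains. Let $\|\mu\|$ be the largest of their sup norms.

**Lemma 6.4.** *On each overlap $O_j\cap O_l$ we have $|\mu_j-\mu_l|\le Cy^{-0.15}(r_0/|p|)\,\|\mu\|$.*

**Proof.** Let $r_0<|p|<2r_0$. By (6.1),
$$\tfrac23(p^2+b)^{3/2}=\Theta_\pm\mp\delta+O(y^{-0.15}).$$
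Appendix A then shows that each of $\mu_\pm(p)$ and $\mu_0(p)$ equals
$$G_1\big(1+O(y^{-0.15})\big)+pG_2\big(1+O(y^{-0.15})\big).$$
Since $G_1$ and $pG_2$ are the even and odd parts of $\mu_*$, this settles the overlaps with $O_*$.

On the other overlaps the definitions give
$$\mu_+(p)-\mu_-(p)=ie^{-\Theta_+(p)-\Theta_-(p)}\mu_0(-p),\qquad|\arg p|<0.05\pi,$$
$$\mu_\pm(-p)-\mu_0(-p)=\mp i\gamma^{\pm1}e^{2\Theta_\mp(p)}\mu_\mp(p),\qquad0.3\pi<\pm\arg p<0.36\pi.$$
For $r_0<|p|<\sqrt y/2$, all these coefficients are $O(e^{-c|p|^3})$ by (6.1). For larger $|p|$, the same bound holds for the first coefficient by Lemma 6.3.

By symmetry, it remains to bound $\gamma e^{2\Theta_-}$ for $|p|\ge\sqrt y/2$ and $0.3\pi<\arg p<0.36\pi$. By (4.2),
$$\gamma e^{2\Theta_-}=k\,(\psi_+\psi_-)(0,\lambda)\exp\Big(-2\int_0^y\sqrt{\lambda-t}\,dt+2\eta_-(p)-2\beta_-(k)\Big).$$
Here $\eta_--\beta_-=O(y^s)$ and $\sigma=\operatorname{Re}\lambda<0.95y$. Moreover
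$$\log|k\,(\psi_+\psi_-)(0,\lambda)|\le\tfrac43\sigma_+^{3/2}+Cy^{s+1/2}.$$
This follows from (4.4) if $|\lambda|\le Cy$, and from (4.3) otherwise. Therefore
$$\log|\gamma e^{2\Theta_-}|\le-2\int_0^y\Big(\operatorname{Re}\sqrt{\lambda-t}-(\sigma-t)_+^{1/2}\Big)dt+Cy^{s+1/2}.$$
The integrand is nonnegative, and it is at least $\operatorname{Re}p$ for $t\ge0.95y$. So the right side is at most $-cy|p|$ for large $y$. □

### 6.4 End of the proof of Proposition 6.1

Take a partition of unity $(\chi_j)$ subordinate to the four sets. We choose it so that $|\nabla\chi_j|\le C/|p|$ and $\nabla\chi_j=0$ for $|p|<r_0$. The function $\mu=\sum\chi_j\mu_j$ tends to $1$ at infinity. By Lemma 6.4,
$$|\bar\partial\mu|\le Cy^{-0.15}\|\mu\|\,r_0|p|^{-2}\mathbf 1_{|p|\ge r_0}.$$
The Cauchy–Pompeiu formula gives $|\mu-1|\le Cy^{-0.15}\|\mu\|$. By Lemma 6.4 again, the same bound holds for each $\mu_j-1$. For large $y$ we conclude that $\|\mu\|\le2$ and $\mu_j=1+O(y^{-0.15})$.

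Let $G(z,\lambda)=\psi_+\psi_-/\mathcal W$, which does not depend on the normalization. Evaluating $\mu_+(p)\mu_-(-p)$ at $p=-i\sqrt{y-\lambda}$, we find
$$2\sqrt y\,G(-iy,\lambda)=1+o(1),$$
uniformly for bounded $\lambda$ and uniformly in the base point.

Return to the original coordinates. We have shown that $2\sqrt y\,G(z,iV(x))=1+o(1)$ at every regular point $z$ of the unit disc centred at $x-iy$, uniformly in $x$. So $G(\cdot,iV(x))$ is holomorphic and zero-free in this disc. Its first two derivatives at the centre are $O(y^{-1/2})$. The identity
$$q-\lambda=\frac{1+2GG''-G'^2}{4G^2}$$
now proves the proposition. □

## 7 Proof of the characterization

Theorem 1.1(a) follows from Propositions 3.1 and 5.1. The necessity in Theorem 1.1(b) follows from Propositions 5.1 and 6.1.

Conversely, assume (i) and (ii), and let $\phi$ be an eigenfunction with eigenvalue $\lambda$. By (i), $|V(x)|\le C\langle x\rangle$. Since $\operatorname{Re}\kappa\to\infty$ along $\Gamma_\pm$, formula (2.2) gives $|\phi|+|\phi'|\le Ce^{-|x|}$.

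Holomorphic solutions in the strip $-\epsilon<\operatorname{Im}z<0$ are $C^1$ up to $\mathbb R$, and their boundary values solve (1.1). So $\phi$ extends to a meromorphic solution in $\mathbb C_-$.

Fix $y>Y$. Follow the equation from $x_n$ down to $x_n-iy$, and then horizontally to $x_{n+1}-iy$. By (i), the solution grows by a factor at most $\exp(C_y\langle n\rangle^{1/2})$ along this path. Hence $\phi_y=\phi(\cdot-iy)$ and its derivative decay exponentially. An integration by parts gives
$$\operatorname{Re}\lambda\,\|\phi_y\|^2=\|\phi_y'\|^2+\int\operatorname{Re}q(x-iy)\,|\phi_y|^2dx.$$
For large $y$ this contradicts (ii). So $\mathcal A$ has no eigenvalue, and its spectrum is empty. □

## 8 Proof of the rigidity and examples

### 8.1 The pole expansion

Suppose that (H) holds and the spectrum is empty, with $a>0$ in (1.3). Suppose also that $q-iax$ is real or purely imaginary on $\mathbb R$. Put $\varsigma=1$ in the first case and $\varsigma=-1$ in the second.

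By the reflection principle, $q-iaz$ extends meromorphically to $\mathbb C$. By Propositions 5.1 and 6.1, its poles $z_j\in\mathbb C_-$ lie in a strip $-C\le\operatorname{Im}z\le-1/C$, and the sum of the $m_j$ per unit length is bounded. We claim that
$$q(z)=iaz+\text{const}+2\sum_jm_j\Big(\frac1{(z-z_j)^2}+\frac\varsigma{(z-\bar z_j)^2}\Big). \tag{8.1}$$

Indeed, the difference between $q-iaz$ and the series is entire. It is $O(\langle z\rangle)$ for large $|\operatorname{Im}z|$ and on the lines $\operatorname{Re}z=x_n$. By the maximum principle it is $O(\langle z\rangle)$ everywhere. On the imaginary axis it is $o(|z|)$ by Proposition 6.1, so it is constant.

For $\varsigma=-1$, this proves the necessity in Theorem 1.2(c).

Conversely, a potential as in Theorem 1.2(c) is monodromy-free by (1.2). The series is bounded at a fixed distance from its poles, and we can choose the lines $\operatorname{Re}z=x_n$ at such a distance. So (i) and (ii) hold, and the spectrum is empty. □

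### 8.2 A sum rule

For (8.1), the condition $c_{j,1}=0$ reads
$$\sum_{l\ne j}\frac{m_l}{(z_j-z_l)^3}+\varsigma\sum_l\frac{m_l}{(z_j-\bar z_l)^3}=\frac{ia}4. \tag{8.2}$$
These are the locus equations of Airault, McKean and Moser [AMM], with mirror charges and an external field.

Let $J=J_n$ be the set of indices with $x_{-n}<\operatorname{Re}z_j<x_n$. Put
$$\mathcal N_J=\sum_{j\in J}m_j,\qquad Q_J=\int_0^\infty\xi^2\Big|\sum_{j\in J}m_je^{-i\xi z_j}\Big|^2d\xi.$$
Expanding the square gives
$$\sum_{j,l\in J}\frac{m_jm_l}{(z_j-\bar z_l)^3}=-\frac i2Q_J.$$

Multiply (8.2) by $m_j$ and sum over $j\in J$. In the first sum, the terms with $l\in J$ cancel in pairs. The terms with $l\notin J$ contribute $O(1)$ in total, uniformly in $n$. This is because the poles have bounded density and stay away from the lines $\operatorname{Re}z=x_{\pm n}$. Thus
$$a\mathcal N_J+2\varsigma Q_J=O(1), \tag{8.3}$$
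and the error vanishes if $J$ contains all the poles.

**Proof of Theorem 1.2(b).** After a reflection we may assume $g>0$. If the spectrum is empty, then $a=g$ and $\varsigma=1$. Since $Q_J\ge0$, (8.3) shows that there are finitely many poles. Taking $J$ to contain all of them gives $\mathcal N_J=0$. By (8.1), $W$ is constant. The converse follows from Theorem 1.1(b). □

**Proof of Theorem 1.2(a).** If $U$ has a finite limit $L$ at one end, Weyl sequences show that $iL+[0,\infty)$ lies in the spectrum. Otherwise (H) holds with $W=0$.

Suppose that the spectrum is empty. After a reflection, $U$ is nondecreasing and is given by (1.4). The function
$$a+8\sum_lm_l\operatorname{Im}(z-\bar z_l)^{-3}$$
is bounded and harmonic in $\mathbb C_-$, with boundary values $U'\ge0$. So it is nonnegative. Evaluate it at $z_j$, multiply by $m_j$ and sum over $J$. This gives
$$a\mathcal N_J-4Q_J\ge-O(1).$$
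With (8.3) for $\varsigma=-1$, we get $a\mathcal N_J\le O(1)$. Again the error vanishes if $J$ contains all the poles. As above there is no pole, so $U$ is affine. The converse follows from Theorem 1.1(b). □

### 8.3 Examples

**Remark 8.1.** When all $\ell_j=1$, condition (1.2) reduces to (8.2). For $\varsigma=-1$ and a single pole $z_1=-i$, it reads $i/8=ia/4$. This gives (1.5).

There are also periodic perturbations of a constant gradient with empty spectrum, namely
$$q(x)=iax+\frac2{\sin^2(x+it)}-\frac2{\sin^2(x-it)},\qquad a=\frac{4\cosh2t}{\sinh^32t},\quad t>0.$$
These potentials are purely imaginary, and every gradient $a>0$ occurs. So the perturbation in Theorem 1.2(b) cannot be allowed to be imaginary.

**Remark 8.2.** Let $\phi(x)=\operatorname{Ai}(-ix)$ and $q=ix-2(\phi'/\phi)'$. This is a bounded perturbation of $ix$, and $1/\phi$ is an eigenfunction with eigenvalue $0$.

There is no other eigenvalue, since the Darboux map $f\mapsto f'+(\phi'/\phi)f$ would produce an eigenfunction of the complex Airy operator. The poles of $q$ go to infinity along the negative imaginary axis. Hence Proposition 6.1 does not extend to finite spectra.

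# Appendices

## A Airy functions

Let $A_\pm(\zeta)=2\sqrt\pi\,e^{\pm i\pi/6}\operatorname{Ai}(e^{\pm2\pi i/3}\zeta)$. These functions are linearly independent, and $A_0:=A_+-A_-=2i\sqrt\pi\operatorname{Ai}$. As $p\to\infty$,
$$A_\pm(p^2)=p^{-1/2}e^{\frac23p^3}\big(1+O(p^{-3})\big),\qquad-\tfrac{5\pi}6<\pm\arg p<\tfrac\pi6,$$
$$A_0(p^2)=ip^{-1/2}e^{-\frac23p^3}\big(1+O(p^{-3})\big),\qquad|\arg p|<\tfrac\pi2,$$
uniformly in closed subsectors. The derivatives $A_\pm'(p^2)$ and $A_0'(p^2)$ have the same expansions, multiplied by $p$ and by $-p$ respectively.

## B Propagation of the dominant wave

Consider a broken line of bounded length from $t_0$ to $t_1$, along which $q$ is bounded and $|e^{-ikt}|$ is nondecreasing. Put $e=e^{-ik(t_1-t_0)}$. For $|k|\ge1$, every solution of (1.1) with $\lambda=k^2$ satisfies
$$|u(t_1)-e\,u(t_0)|+|w(t_1)-e^{-1}w(t_0)|\le\frac{C|e|}{|k|}\big(|u(t_0)|+|w(t_0)|\big).$$
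This is Gronwall's lemma applied to $u'=-iku-q\psi$ and $w'=ikw+q\psi$, where $\psi=(u+w)/(2ik)$.

## C The Wiman–Valiron theorem

Let $Z$ be a transcendental entire function. There are $\lambda_n\to\infty$ and $L_n\to+\infty$ such that
$$M_n:=|Z(\lambda_n)|=\max_{|\lambda|\le|\lambda_n|}|Z(\lambda)|,\qquad\frac{Z(\lambda_ne^{t/L_n})}{Z(\lambda_n)}\to e^t$$
locally uniformly in $t\in\mathbb C$ [Ha]. Since $Z$ is transcendental, $M_n$ grows faster than any power of $|\lambda_n|$.
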